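# A Two-Pass Algorithm for the Symmetric Definite Generalized Eigenvalue Problem with Rounding Error Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a symmetric matrix $A$ and a positive definite matrix $B$, the problem $Ax=\lambda Bx$ is usually reduced to a standard symmetric eigenvalue problem, as in the LAPACK subroutine `xSYGV`. This reduction is unstable when $B$ is ill conditioned. The known remedies give up symmetry, are stable only under extra conditions, or repeat an eigendecomposition a number of times that is not fixed in advance. We propose a deterministic algorithm that uses six symmetric eigendecompositions, one SVD, and $O(n^3)$ further operations, all in working precision. It also accepts a singular $B$. For every input, the computed eigenvalues are exactly those of a single symmetric definite pencil within relative distance $c(n)u$ of the data, where $u$ is the unit roundoff and $c$ is a polynomial. The computed eigenvector matrix is close to an exact eigenvector matrix of the same pencil, and every computed eigenpair has relative residual at most $c(n)u$.

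## 1. Introduction

Let $A\in\mathbb R^{n\times n}$ be symmetric and let $B\in\mathbb R^{n\times n}$ be symmetric positive semidefinite. We wish to compute all solutions of
$$Ax=\lambda Bx,\qquad x\neq0 .$$
When $B$ is positive definite, the eigenvalues are real and the eigenvectors diagonalize $A$ and $B$ simultaneously by congruence.

The problem arises in vibration analysis, where $B$ is a mass matrix, and in electronic structure calculations, where $B$ is the overlap matrix of a nonorthogonal basis. In both settings $B$ can be singular or nearly so. The usual solver, Algorithm 1, rests on the following fact.

**Theorem 1.1** (see [8, Section 8.7] and [20]). *Suppose $B=R^\top R$ with $R$ nonsingular, and $R^{-\top}AR^{-1}=Z\Lambda Z^\top$ with $Z$ orthogonal and $\Lambda$ diagonal. Then $X=R^{-1}Z$ satisfies $X^\top BX=I$ and $X^\top AX=\Lambda$.*

> **Algorithm 1** (Standard method).
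> 1. Factor $B=R^\top R$.
> 2. Compute the eigendecomposition $R^{-\top}AR^{-1}=Z\Lambda Z^\top$.
> 3. Return $\Lambda$ and $X=R^{-1}Z$.

The standard backward error bound for Algorithm 1 is a multiple of $\kappa(B)u$, and large errors do occur [4, 18]. Many alternatives have been studied since the 1970s. The QZ algorithm [12] is backward stable, but its backward errors are not symmetric, so it can return nonreal eigenvalues. The deflation methods in [7, 14] depend on a threshold that has to meet conflicting requirements. Davies, Higham, and Tisseur [4] obtain much better bounds by combining pivoted Cholesky factorization with the Jacobi method, although these bounds still depend on the problem. Bit complexity results such as [17] allow the precision to grow with the conditioning of the problem.

Two results come closest to a complete solution. Chandrasekaran [3] gave an algorithm whose residuals are small unconditionally. It deflates eigenvalues successively and recomputes an eigendecomposition when a residual test fails. Few recomputations are needed in experiments, and there are arguments explaining why, but to our knowledge their number has not been bounded by a constant. More recently, M. Stewart [18] analyzed a shift-and-invert method with a fixed cost. His bounds require conditions on the shift, and the residual bound for an eigenpair depends on the position of the eigenvalue relative to that shift.

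Thus it has remained open whether an algorithm can preserve symmetry, be stable for every input, and use a fixed number of dense factorizations; see the survey in [18, Section 1]. We show that it can.

Our approach comes from the work of Shao and Xu [15] on swapping diagonal blocks in the real Schur form. They use a mixed error, which perturbs the data and also lets the computed transformation move slightly. Following Higham [9], they study this error in the singular vector basis of an ill-conditioned intermediate matrix. In that basis the admissible errors are graded, and componentwise bounds succeed where normwise bounds fail. We apply both ideas to the eigenvector matrix of a pencil. In addition, we make the singular vector basis part of the algorithm, whereas in [15] it is a tool of the analysis.

Our contributions are as follows.

- We introduce a mixed forward–backward error in which one symmetric perturbation of $(A,B)$ must account for all the computed eigenvalues and eigenvectors together.
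- We give an $O(n^3)$ algorithm for which this error is $O(u)$. No assumption is made on $\kappa(B)$, on eigenvalue gaps, or on the regularity of the pencil.
- We prove that the same output has small residuals and is numerically orthogonal with respect to both $A$ and $B$.

Section 2 fixes the notation and states three lemmas. Section 3 describes the algorithm, Section 4 states the main result, and Section 5 works through a small example. Section 6 reduces the error analysis to three propositions, which are proved in Sections 7–9. Section 10 concludes. The lemmas of Section 2 are proved in Appendix A.

## 2. Preliminaries

### 2.1. Notation

We use binary floating point arithmetic in the standard model: each operation $+,-,\times,/,\sqrt{\ }$ has relative error at most $u$, and there is no overflow or underflow. Matrix products are formed conventionally, so that $|\mathrm{fl}(XY)-XY|\le 2nu\,|X||Y|$. Absolute values and inequalities of matrices are understood entrywise. For a symmetric result, one triangle is computed and copied to the other. The symbols $\|\cdot\|$ and $\|\cdot\|_F$ denote the 2-norm and the Frobenius norm. A *signature matrix* is a diagonal matrix with diagonal entries $\pm1$.

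We assume that $A$ and $B$ are nonzero. After exact scalings by powers of two,
$$\frac1{2n}\le\|A\|\le1,\qquad \frac1{2n}\le\|B\|\le1. \tag{2.1}$$

The algorithm has one parameter $K$, and we put $\varepsilon=1/K$. We write $x\lesssim y$ if $x\le c(n)y$ for a polynomial $c$ that is independent of $A$, $B$, $u$, and $K$. In error bounds, $M=O(y)$ means $\|M\|\lesssim y$. Throughout, we assume
$$K\ge K_0(n),\qquad u\le K^{-4}. \tag{2.2}$$
The proofs require finitely many quantities of size $O(\varepsilon)$ to be smaller than given inverse polynomials in $n$. The polynomial $K_0$ is chosen to meet all these requirements.

We use three standard kernels, with their usual error bounds; see [1, Chapter 4], [8], and [10, Theorem 19.5]. As is customary, each is charged a cubic number of operations.

- **(K1)** For a symmetric $H$, the eigensolver returns $\hat Z$ and real numbers $\nu_i$ such that $\hat Z=Z+O(u)$ and $Z^\top HZ=\operatorname{diag}(\nu_i)+O(u\|H\|)$ for an orthogonal $Z$.
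- **(K2)** For a square $C$, the SVD returns $\hat U$ and a nonnegative diagonal $T$ such that $\hat U=U+O(u)$ and $UTW^\top=C+O(u\|C\|)$ for orthogonal $U$ and $W$.
- **(K3)** The solution of $Sp=b$ computed by Householder QR is exact for a coefficient matrix $S+O(u\|S\|)$.

### 2.2. Auxiliary lemmas

The first lemma turns an additive error into a congruence that remains small after a diagonal scaling. It is a perturbation result for triangular factors. Errors of this multiplicative type are familiar from the theory of accurate SVD algorithms [6].

**Lemma 2.1.** *Let $J$ be a signature matrix and $D$ a positive diagonal matrix. Suppose $G_1$ and $G_2$ are symmetric with $\|G_k-J\|_F\le1/8$ for $k=1,2$. Then there is a matrix $X$ such that*
$$(I+X)^\top G_1(I+X)=G_2,\qquad \|D^{-1}XD\|_F\le\|X\|_F\le2\|G_1-G_2\|_F .$$

The second lemma says that approximate eigenvectors of a scaled diagonally dominant matrix are graded. Barlow and Demmel [2] proved results of this kind for exact eigenvectors.

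**Lemma 2.2.** *Let $J$ be a signature matrix, $D$ a positive diagonal matrix, and $\|G-J\|\le1/8$. If $|\nu|\ge1$, $\|z\|\le2$, and $\|DGDz-\nu z\|\le1$, then $\|Dz\|\le6|\nu|^{1/2}$.*

The last lemma is a simple case of Skeel's theory of iterative refinement in fixed precision [16].

**Lemma 2.3.** *Suppose $S$, $S^{-1}$, and $b$ are $O(1)$. Solve $Sp=b$ by (K3) and apply one step of iterative refinement in working precision. Then the result $\hat p$ satisfies*
$$\hat p=S^{-1}b+O(u),\qquad |S\hat p-b|\lesssim u\,(|S||\hat p|+|b|)+u^2\mathbf 1,$$
*where $\mathbf 1$ is the vector of ones.*

## 3. The two-pass method

The first pass is the standard method, applied after the eigenvalues of $B$ have been raised to at least $Ku$. It determines the eigenvalues of the modified pencil only to absolute accuracy $O(\varepsilon)$. This suffices to find a shift $\sigma$ and an approximate eigenvector matrix $C$ for which $C^\top(A-\sigma B)C$ is close to a signature matrix.

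The matrix $C$ may be very ill conditioned, so we cannot apply it to the data directly. Instead we use its SVD $C=UTW^\top$. Applying the orthogonal factor $U$ causes a small backward error. Applying the diagonal factor $T$ causes only entrywise relative errors, which remain small when the scaling is undone. The resulting matrices are well conditioned, and the second pass works with them.

> **Algorithm 2** (Two-pass method).
>
> **Input:** $A$ and $B$ satisfying (2.1), and the parameter $K$.
>
> 1. Compute the eigenvalues $\beta_i$ and eigenvectors $\hat Q$ of $B$. Set $R=\operatorname{diag}(\max\{\beta_i,Ku\}^{1/2})$ and $A_0=\hat Q^\top A\hat Q$.
> 2. Compute the eigenvalues $\nu_i$ and eigenvectors $\hat Z$ of $R^{-1}A_0R^{-1}$. Choose $\sigma\in\{0,4,\dots,4n\}$ with $|\nu_i-\sigma|\ge2$ for all $i$. Set
> $$A_1=A_0-\sigma R^2,\qquad J=\operatorname{diag}(\operatorname{sign}(\nu_i-\sigma)),\qquad D=\operatorname{diag}(d_i),\quad d_i=|\nu_i-\sigma|^{1/2}.$$
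> 3. Compute the left singular vectors $\hat U$ and singular values $T$ of $C=R^{-1}\hat ZD^{-1}$. Form
> $$S=T(\hat U^\top A_1\hat U)T,\qquad N=D(\hat Z^\top R\hat U)T,\qquad \hat G=N^{-\top}SN^{-1}.$$
> 4. Apply Algorithm 3 to $(\hat G,D)$, obtaining $\hat V$, $J'$, and $D'=\operatorname{diag}(d_j')$. Set $\mu_j=J'_{jj}(d_j')^2$ and $\hat\lambda_j=\sigma+\mu_j$.
> 5. For each $j$, form the vector $h_j$ with entries
> $$(h_j)_i=\begin{cases}\mu_j\hat V_{ij}/d_i^2,& d_i\ge d'_j,\\ (\hat G\hat V)_{ij},& d_i<d'_j.\end{cases}$$
> Solve $S\hat p_j=N^\top h_j$ with one step of iterative refinement. Set $\hat y_j=d'_j(1+|\hat\lambda_j|)^{-1/2}\,\hat Q\hat UT\hat p_j$.
>
> **Output:** $\hat\Lambda=\operatorname{diag}(\hat\lambda_j)$ and $\hat Y=[\hat y_1,\dots,\hat y_n]$.

The shift in step 2 exists because each $\nu_i$ excludes at most one of the $n+1$ candidates. The inverses of $N$ in step 3 are applied by (K3). Step 5 is one step of inverse iteration. In exact arithmetic, and for exact eigenvectors, the two formulas for $h_j$ agree. We take each entry from the formula that does not amplify errors.

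Step 4 diagonalizes $D\hat GD$. Consider a pair $(G,D)$ in which $G$ is symmetric and close to a signature matrix $J$. We call $d_i^2$ its *weights*, $\mu_i=J_{ii}d_i^2$ its *nominal eigenvalues*, and $\|G-J\|_F$ its *defect*. The pair is updated by two kinds of steps. Each chooses a matrix $\hat V$ and new weights, and replaces $G$ by $\mathrm{fl}(\hat V^\top G\hat V)$.

**Block step.** Disjoint index sets are given. For each such set $I$, apply (K1) to $D_IG_{II}D_I$, obtaining $\hat Z_I$ and eigenvalues $\nu_i$ for $i\in I$. Put $d'_i=|\nu_i|^{1/2}$ and $\hat V_{II}=D_I\hat Z_I(D'_I)^{-1}$. Elsewhere, $\hat V$ agrees with the identity and the weights are unchanged.

**Newton step.** A partition of the indices into clusters is given. For $i<j$ in different clusters, put
$$L_{ij}=-L_{ji}=\frac{d_iG_{ij}d_j}{\mu_j-\mu_i}.$$
All other entries of $L$ are zero. Put $\hat V=\pi(DLD^{-1})$, where $\pi(x)=1+x+x^2/2+x^3/6$. The weights are unchanged.

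The Newton step is a scaled form of a classical correction for nearly diagonal matrices; see [5, 13].

> **Algorithm 3** (Graded eigensolver).
>
> **Input:** A pair $(\hat G,D)$.
>
> 1. Apply a block step to the set $\{1,\dots,n\}$.
> 2. Apply a block step to the set $\{i: d_i^2\le u^{-1/2}\}$, using the current weights.
> 3. Do the following twice. Sort the nominal eigenvalues. Put two neighbors in the same cluster if they have the same sign and the larger modulus is at most $1+1/n$ times the smaller. Apply a block step to the clusters, and then a Newton step with the same clusters.
>
> **Output:** The product $\hat V$ of the six transformations, in order, together with the final signature $J'$ and the final diagonal matrix $D'$.

## 4. Main result

Small residuals show that each computed eigenpair belongs to some nearby pencil, which may differ from one pair to the next. They do not show that the computed eigenvalues form the spectrum of any one nearby pencil. We therefore ask for a common perturbation. As in [15], we also allow a small forward error in the computed transformation.

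Let $\tilde A$ be symmetric and $\tilde B$ positive definite. We call $Y$ a *normalized eigenvector matrix* of $(\tilde A,\tilde B)$ for a real diagonal matrix $\Lambda$ if
$$Y^\top\tilde AY=\Lambda(I+|\Lambda|)^{-1},\qquad Y^\top\tilde BY=(I+|\Lambda|)^{-1}. \tag{4.1}$$
Then $\Lambda$ lists all the eigenvalues of the pencil, with multiplicities. The normalization $|y_j^\top\tilde Ay_j|+y_j^\top\tilde By_j=1$ treats large and small eigenvalues alike.

**Definition 4.1.** Given $A$, $B$, $\hat\Lambda$, $\hat Y$, and $\theta\ge0$, the error $\eta(\theta)$ is the infimum of all $\eta$ for which the following objects exist:

1. symmetric matrices $\tilde A$ and $\tilde B$, with $\tilde B$ positive definite, such that $\|\tilde A-A\|\le\eta\|A\|$ and $\|\tilde B-B\|\le\eta\|B\|$;
2. a normalized eigenvector matrix $Y$ of $(\tilde A,\tilde B)$ for $\hat\Lambda$ such that
$$\hat Y=Y(I+E)+\Delta,\qquad \|E\|\le\theta,\qquad \|\Delta e_j\|\le\theta\|\hat y_j\|\quad(1\le j\le n). \tag{4.2}$$

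No forward error is allowed in the eigenvalues.

**Theorem 4.2.** *Let $A$ be symmetric and $B$ symmetric positive semidefinite, and assume (2.1) and (2.2). Then Algorithm 2 runs to completion. It uses six symmetric eigendecompositions of order at most $n$, two of which are block diagonal, one SVD, and $O(n^3)$ further operations. Its output has the following properties.*

1. *There is $\theta\lesssim u$ such that $\eta(\theta)\lesssim Ku$.*
2. *For every $j$,*
$$\|(A-\hat\lambda_jB)\hat y_j\|\lesssim Ku\,(\|A\|+|\hat\lambda_j|\,\|B\|)\,\|\hat y_j\| .$$
3. *The matrix $\hat Y$ is nonsingular.*

*In particular, with $K=K_0(n)$, each of these relative errors is at most a polynomial in $n$ times $u$.*

**Corollary 4.3.** *Under the same assumptions, there are a symmetric definite pencil within relative distance $O(Ku)$ of $(A,B)$ and a normalized eigenvector matrix $Y$ of that pencil for $\hat\Lambda$ such that $\|\hat Y-Y\|\lesssim u\|Y\|$. Moreover, for $i\ne j$,*
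$$|\hat y_i^\top A\hat y_j|\lesssim Ku\,\|A\|\|\hat y_i\|\|\hat y_j\|,\qquad |\hat y_i^\top B\hat y_j|\lesssim Ku\,\|B\|\|\hat y_i\|\|\hat y_j\| .$$

*Proof.* The first claim follows from (4.2), since $\|\Delta\|\lesssim u\|\hat Y\|$. Let $y_j'=Y(I+E)e_j$. Both matrices in (4.1) are diagonal and have norm at most one. Hence $y_i'^\top\tilde Ay_j'$ and $y_i'^\top\tilde By_j'$ are $O(u)$ for $i\neq j$, while $|y_j'^\top\tilde Ay_j'|+y_j'^\top\tilde By_j'=1+O(u)$. The last relation gives $\|y_j'\|\gtrsim1$. Replacing $y_i',y'_j$ by $\hat y_i,\hat y_j$ and $(\tilde A,\tilde B)$ by $(A,B)$ changes the two forms by $O(Ku\|\hat y_i\|\|\hat y_j\|)$. ∎

*Remark 4.4.* The perturbation is symmetric and common to all eigenvalues, so the perturbation theory of definite pairs [19, Chapter VI] applies to the whole computed spectrum. If $B$ is singular, infinite eigenvalues are replaced by finite eigenvalues of a nearby pencil. Some perturbation is unavoidable here, because the original pencil need not be diagonalizable.

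*Remark 4.5.* We have made no attempt to optimize $K_0$ or the other polynomials, and the values that can be extracted from the proof are large. The content of the theorem is that they depend on $n$ alone.

## 5. An example

We report no numerical experiments. The following exact calculation shows the purpose of step 3. Take
$$A=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad B=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad \rho=\sqrt{Ku}.$$
This pencil has a Jordan block at infinity. With $\hat Q=I$, steps 1 and 2 give
$$R=\operatorname{diag}(1,\rho),\qquad \nu_{1,2}=\pm\rho^{-1},\qquad \sigma=0,\qquad D=\rho^{-1/2}I,\qquad Z=\frac1{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix}.$$
Hence $C=TZ$ with $T=\operatorname{diag}(\rho^{1/2},\rho^{-1/2})$, and we may take $U=I$.

Both $C$ and $C^{-1}$ have norm $\rho^{-1/2}$. An error of norm $u$ in $C^\top AC$ can therefore correspond to an error of norm $u/\rho=\sqrt{u/K}$ in $A$, which is too large. In contrast, step 3 produces the orthogonal matrices $S=A$ and $N=Z^\top$. An entrywise relative error in $S=TAT$ corresponds to the same relative error in $A$, however small $\rho$ is.

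## 6. Strategy for the error analysis

From now on, the symbols in Algorithm 2 denote the stored quantities. We put
$$G=N^{-\top}SN^{-1},\qquad A_2=T^{-1}ST^{-1},\qquad R_2=D^{-1}NT^{-1}, \tag{6.1}$$
where the operations are exact. The first proposition says that steps 1–3 are backward stable and leave a well-conditioned problem.

**Proposition 6.1.** *There are orthogonal matrices $Q=\hat Q+O(u)$, $U=\hat U+O(u)$, and $W$ such that, with $P=QU$,*
$$PA_2P^\top=A-\sigma B+O(Ku),\qquad PR_2^\top R_2P^\top=B+O(Ku), \tag{6.2}$$
$$S=W^\top JW+O(\varepsilon),\qquad N=W+O(\varepsilon),\qquad G=J+O(\varepsilon),\qquad \hat G=G+O(u). \tag{6.3}$$
*Moreover, $A_2$ and $R_2$ are $O(1)$, the matrices $T$ and $T^{-1}$ are $O((Ku)^{-1/2})$, and $2-O(u)\le d_i^2\lesssim(Ku)^{-1}$.*

The second proposition describes step 4.

**Proposition 6.2.** *The output of Algorithm 3 satisfies $\hat V=O(1)$ and $(d'_j)^2\ge3/2$. There is a matrix $V=\hat V+O(u)$ such that*
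$$V^\top GV=J',\qquad (D^{-1}VD')^\top(D^{-1}VD')=I+O(u).$$

These two propositions determine the nearby pencil. Put $\tilde\mu_j=\hat\lambda_j-\sigma$ and $\tilde D=\operatorname{diag}(|\tilde\mu_j|^{1/2})$. Since $0\le\sigma\le4n$ and $(d_j')^2\ge3/2$, we have $\tilde\mu_j=J'_{jj}(d'_j)^2(1+O(u))$ and $|\tilde\mu_j|\ge1$. Therefore
$$\tilde Z=D^{-1}V\tilde D\quad\text{satisfies}\quad \Omega:=(\tilde Z\tilde Z^\top)^{-1}=I+O(u). \tag{6.4}$$
From $\tilde Z^\top\Omega\tilde Z=I$ we obtain the exact relations
$$V^\top GV=J',\qquad V^\top D^{-1}\Omega D^{-1}V=\tilde D^{-2}. \tag{6.5}$$

The third proposition describes step 5.

**Proposition 6.3.** *For each $j$, we have $\hat p_j=N^{-1}Ve_j+O(u)$, and $x_j=T\hat p_j$ satisfies*
$$\|(A_2-\tilde\mu_jR_2^\top R_2)x_j\|\lesssim u\,|\tilde\mu_j|\,\|x_j\| .$$

*Proof of Theorem 4.2.* The operation count is read off from Algorithms 2 and 3. The estimates in Sections 7–9 show that every divisor is nonzero. Let $\Gamma=\operatorname{diag}(\gamma_j)=\tilde D(I+|\hat\Lambda|)^{-1/2}$. Both $\Gamma$ and $\Gamma^{-1}$ are $O(1)$. Define
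$$\tilde B=PR_2^\top\Omega R_2P^\top,\qquad \tilde A=PA_2P^\top+\sigma\tilde B,\qquad Y=PTN^{-1}V\Gamma .$$
The matrices $\tilde A$ and $\tilde B$ are symmetric, and $\tilde B$ is positive definite. By (6.2) and (6.4), they differ from $A$ and $B$ by $O(Ku)$.

By (6.1), $R_2TN^{-1}=D^{-1}$ and $N^{-\top}TA_2TN^{-1}=G$. Hence (6.5) gives
$$Y^\top\tilde BY=\Gamma^2\tilde D^{-2}=(I+|\hat\Lambda|)^{-1},$$
$$Y^\top\tilde AY=\Gamma^2(J'+\sigma\tilde D^{-2})=\hat\Lambda(I+|\hat\Lambda|)^{-1}.$$
So $Y$ is a normalized eigenvector matrix of $(\tilde A,\tilde B)$ for $\hat\Lambda$.

The last products in step 5 involve only a scalar, the diagonal matrix $T$, and two nearly orthogonal matrices. Thus
$$\hat y_j=\gamma_jPx_j+\Delta e_j,\qquad \|\Delta e_j\|\lesssim u\|\hat y_j\|. \tag{6.6}$$
Since $V^{-1}=J'V^\top G=O(1)$, Proposition 6.3 gives
$$P[x_1,\dots,x_n]\Gamma=PT\,(N^{-1}V+O(u))\,\Gamma=Y(I+O(u)).$$
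Together with (2.1), this proves part 1.

By (6.2),
$$A-\hat\lambda_jB=P(A_2-\tilde\mu_jR_2^\top R_2)P^\top+O(Ku|\tilde\mu_j|).$$
Part 2 now follows from Proposition 6.3, (6.6), and $|\tilde\mu_j|\lesssim1+|\hat\lambda_j|$.

Finally, $\kappa(Y)\lesssim\kappa(T)\lesssim(Ku)^{-1}$. Hence $Y^{-1}\hat Y=I+O(u\kappa(Y))=I+O(\varepsilon)$, which proves part 3. ∎

## 7. Contribution to error from the change of basis

This section proves Proposition 6.1. We follow steps 1–3 in order.

**Step 1.** By (K1), $Q^\top BQ=\operatorname{diag}(\beta_i)+O(u)$ for an orthogonal $Q=\hat Q+O(u)$. Since $B$ is positive semidefinite, $\beta_i\ge-O(u)$. Consequently,
$$R^2=Q^\top BQ+O(Ku),\qquad A_0=Q^\top AQ+O(u),\qquad R=O(1),\qquad R^{-1}=O((Ku)^{-1/2}). \tag{7.1}$$

**Step 2.** The matrix $R^{-1}A_0R^{-1}$ has norm $O((Ku)^{-1})$. The errors in forming it and in applying (K1) to it are therefore $O(\varepsilon)$. The same norm bound and the choice of $\sigma$ give $2-O(u)\le d_i^2\lesssim(Ku)^{-1}$.

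Next, $A_1=A_0-\sigma R^2+O(u)$, and multiplying this error by $R^{-1}$ on both sides gives $O(\varepsilon)$. With the orthogonal matrix $Z=\hat Z+O(u)$ from (K1), we obtain
$$Z^\top R^{-1}A_1R^{-1}Z=DJD+O(\varepsilon). \tag{7.2}$$

**Step 3.** Forming $C$ causes only entrywise relative errors. Hence $C=R^{-1}Z_1D^{-1}$ with $Z_1=Z+O(u)$. Replacing $Z$ by $Z_1$ in (7.2) costs another $O(\varepsilon)$. Since $\|D^{-1}\|\le1$ and $u\|D\|\lesssim\varepsilon$,
$$C^\top A_1C=J+O(\varepsilon),\qquad DZ^\top RC=I+O(\varepsilon). \tag{7.3}$$

Both $C$ and $C^{-1}$ are $O((Ku)^{-1/2})$, so $u\kappa(C)\lesssim\varepsilon$. Therefore (K2) yields
$$UT=C\,(I+O(\varepsilon))\,W. \tag{7.4}$$
In particular, $T$ is nonsingular and satisfies the stated bounds.

The scalings that produce $S$ and $N$ again cause only entrywise relative errors. Undoing them exactly, as in (6.1), gives
$$A_2=U^\top A_1U+O(u),\qquad R_2=Z^\top RU+O(u). \tag{7.5}$$
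Thus $A_2$ and $R_2$ are $O(1)$, and (6.2) follows from (7.1). Furthermore, (7.3)–(7.5) imply
$$S=(UT)^\top A_1(UT)+O(u\|T\|^2)=W^\top JW+O(\varepsilon),$$
$$N=DZ^\top R\,(UT)+O(u\|D\|\|T\|)=W+O(\varepsilon).$$
Hence $G=J+O(\varepsilon)$. Since $S$, $N$, and $N^{-1}$ are $O(1)$, the solves by (K3) give $\hat G=G+O(u)$. This proves Proposition 6.1. ∎

## 8. Contribution to error from the graded eigenproblem

This section proves Proposition 6.2. Until Subsection 8.3, $(G,D)$ denotes an arbitrary pair with defect $O(\varepsilon)$ and weights $3/2\le d_i^2\lesssim(Ku)^{-1}$, and $(G',D')$ denotes its successor.

Call a square matrix $M$ *nearly orthogonal* if $M^\top M=I+O(u)$. Call $\hat V$ a *transition* from $(G,D)$ to $(G',D')$ if $\hat V=O(1)$ and there is $V=\hat V+O(u)$ such that
$$V^\top GV=G'\qquad\text{and}\qquad D^{-1}VD'\ \text{is nearly orthogonal}.$$
The computed product of a fixed number of consecutive transitions is again a transition. Indeed, the exact matrices $V$ multiply, and so do the nearly orthogonal matrices $D^{-1}VD'$.

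The next lemma shows that the rounding errors in $G'$ can be absorbed into $V$.

**Lemma 8.1.** *Suppose $\hat V=O(1)$ and $\hat V=V_0+O(u)$, where $D^{-1}V_0D'$ is nearly orthogonal. If $G'=\hat V^\top G\hat V+O(u)$ is symmetric and has defect $O(\varepsilon)$, then $\hat V$ is a transition.*

*Proof.* Apply Lemma 2.1 with $G_1=V_0^\top GV_0$, $G_2=G'$, and the diagonal matrix $D'$. It gives $X$ such that both $X$ and $(D')^{-1}XD'$ are $O(u)$. The matrix $V=V_0(I+X)$ satisfies $V^\top GV=G'$, and
$$D^{-1}VD'=(D^{-1}V_0D')\,\big(I+(D')^{-1}XD'\big)$$
is nearly orthogonal. ∎

### 8.1. The block step

For each index set $I$ in a block step, let $\tau_I=\max_{i\in I}d_i^2$. Let $\delta_{\rm out}$ be the Frobenius norm of the entries of $G-J$ that lie in none of the blocks $I\times I$.

**Lemma 8.2.** *The matrix $\hat V$ of a block step is a transition, and the new defect is $O(\varepsilon)$. Moreover:*

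1. *after a permutation within each $I$, every nominal eigenvalue changes by a factor $1+O(\varepsilon)$;*
2. *for each $I$, $\ G'_{II}-J'_I=(D'_I)^{-1}\,O(u\tau_I)\,(D'_I)^{-1}$;*
3. *all other entries of $G'-J'$ are $O(\delta_{\rm out}+u)$.*

*Proof.* Fix $I$ and let $H=D_IG_{II}D_I$. Then $\|H\|\lesssim\tau_I$ and $u\tau_I\lesssim\varepsilon$.

Lemma 2.1, applied to $J_I$ and $G_{II}$, gives
$$H=(I+E)^\top\operatorname{diag}(\mu_i)_{i\in I}\,(I+E),\qquad E=O(\varepsilon).$$
Here $I$ in $I+E$ is the identity matrix. By Ostrowski's theorem [11, Theorem 4.5.9], the ordered eigenvalues of $H$ equal the ordered $\mu_i$ up to factors $1+O(\varepsilon)$. By (K1) and Weyl's inequality, the computed $\nu_i$ differ from the eigenvalues of $H$ by $O(u\tau_I)=O(\varepsilon)$. Since $|\mu_i|\ge3/2$, part 1 follows, and also $|\nu_i|\ge1$.

By (K1), every column $\hat z_i$ of $\hat Z_I$ satisfies $H\hat z_i-\nu_i\hat z_i=O(\varepsilon)$. Lemma 2.2 gives $\|D_I\hat z_i\|\le6|\nu_i|^{1/2}$. Hence $\hat V=O(1)$.

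The block $\hat V_{II}$ is formed with entrywise relative errors. Thus $D_I^{-1}\hat V_{II}D'_I=\hat Z_I+O(u)$, and $D^{-1}\hat VD'$ is nearly orthogonal. It also follows that
$$\hat V_{II}^\top G_{II}\hat V_{II}=(D'_I)^{-1}\big(\operatorname{diag}(\nu_i)+O(u\tau_I)\big)(D'_I)^{-1}.$$
We have $(d'_i)^2=|\nu_i|(1+O(u))\lesssim\tau_I$. So both the error in $d_i'$ and the $O(u)$ error in forming $G'$ can be included in the term $O(u\tau_I)$. This proves part 2.

Part 3 holds because $\hat V$ is block diagonal and $O(1)$. Parts 2 and 3 show that the new defect is $O(\varepsilon)$. Lemma 8.1 with $V_0=\hat V$ completes the proof. ∎

### 8.2. The Newton step

**Lemma 8.3.** *Suppose the defect of $G$ is at most $\delta\lesssim u^{1/4}$. Suppose also that $G_{II}=J_I+O(u)$ on every cluster $I$, and that*
$$|\mu_i-\mu_j|\gtrsim\max\{d_i^2,d_j^2\}\quad\text{for $i,j$ in different clusters}. \tag{8.1}$$
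*Then the matrix $\hat V$ of the Newton step is a transition, and the new defect is $O(\delta^2+u)$.*

*Proof.* The stored matrix $L$ is exactly skew-symmetric. By (8.1), its entries are computed with relative error $O(u)$ and satisfy
$$|L_{ij}|\lesssim\delta\min\{d_i/d_j,\ d_j/d_i\}.$$
Hence both $L$ and $\tilde L=DLD^{-1}$ are $O(\delta)$, and $\hat V=V_0+O(u)$ with $V_0=\pi(\tilde L)$.

We have $D^{-1}V_0D=\pi(L)$ and
$$\pi(L)^\top\pi(L)=\pi(-L)\pi(L)=I-L^4/12-L^6/36=I+O(u).$$
So $D^{-1}V_0D$ is nearly orthogonal. Next,
$$V_0^\top GV_0=G+J\tilde L+\tilde L^\top J+O(\delta^2).$$
For $i$ and $j$ in different clusters,
$$(J\tilde L+\tilde L^\top J)_{ij}=\frac{(\mu_i-\mu_j)L_{ij}}{d_id_j}=-G_{ij}(1+O(u)).$$
Within a cluster these entries vanish. Therefore $G'=J+O(\delta^2+u)$, and Lemma 8.1 applies. ∎

### 8.3. The six steps together

We now follow Algorithm 3. By Proposition 6.1, its input has defect $O(\varepsilon)$ and weights between $2-O(u)$ and $O((Ku)^{-1})$. There are only four block steps. By Lemma 8.2(1), the weights therefore remain between $3/2$ and $O((Ku)^{-1})$.

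**Step 1.** Here $u\tau_I\lesssim\varepsilon\le1$. By Lemma 8.2(2), after this step the $(i,j)$ entry of $G-J$ is $O(1/(d_id_j))$ in terms of the new weights.

**Step 2.** Every entry outside the chosen block has an index with $d_i>u^{-1/4}$. Hence $\delta_{\rm out}\lesssim u^{1/4}$. Inside the block, $u\tau_I\lesssim u^{1/2}$. By Lemma 8.2, the defect after this step is $O(u^{1/4})$. This bound also holds if the chosen set is empty.

**Step 3.** Suppose a round starts with defect at most $\delta$, where $u\le\delta\lesssim u^{1/4}$. Allowing for rounding in the comparisons, the weights within a cluster differ by a factor at most $(1+2/n)^n\le e^2$. Nominal eigenvalues in different clusters either have opposite signs or have moduli differing by a factor at least $1+1/(2n)$. Thus (8.1) holds, and by Lemma 8.2(1) it still holds after the block step.

Parts 2 and 3 of Lemma 8.2 now give $G_{II}=J_I+O(u)$ on every cluster and a total defect $O(\delta)$. By Lemma 8.3, the round ends with defect $O(\delta^2+u)$. The defect is therefore $O(u^{1/2})$ after the first round and $O(u)$ after the second.

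It remains to join the transitions. By Lemma 8.1, the identity is a transition from the exact pair $(G,D)$ of (6.1) to the input $(\hat G,D)$. It is also a transition from the final pair to $(J',D')$. Consequently, the output $\hat V$ is a transition from $(G,D)$ to $(J',D')$. This is Proposition 6.2. ∎

## 9. Contribution to error from recovering the eigenvectors

This section proves Proposition 6.3. Fix $j$ and write
$$\mu=\tilde\mu_j,\qquad \omega=|\mu|^{1/2}\ge1,\qquad v=Ve_j,\qquad h=h_j,\qquad \hat p=\hat p_j,\qquad x=T\hat p .$$
By (6.5), $Gv=\mu D^{-1}\Omega D^{-1}v$. By (6.4), $D^{-1}v=O(1/\omega)$ and $\Omega-I=O(u)$. Hence
$$D\,(Gv-\mu D^{-2}v)=O(u\omega). \tag{9.1}$$

**The vector $h$.** We claim that
$$h=Gv+O(u),\qquad D\,(h-\mu D^{-2}v)=O(u\omega),\qquad Dh=O(\omega). \tag{9.2}$$
Recall that $v=O(1)$, $\hat Ve_j=v+O(u)$, and $d'_j=\omega(1+O(u))$. We check the claim one entry at a time.

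- If $d_i\ge d'_j$, the $i$th entry of $h$ is $\mu v_i/d_i^2+O(u\omega^2/d_i^2)$. Since $\omega/d_i\lesssim1$, the second and third estimates follow directly. The first follows from (9.1).
- If $d_i<d'_j$, the $i$th entry of $h$ is $(Gv)_i+O(u)$. Since $d_i\lesssim\omega$, the first and third estimates follow directly. The second follows from (9.1).

**The right-hand side.** The computed right-hand side is $b=N^\top h+f$, where $|f|\lesssim u|N^\top||h|$. In particular, $b=O(1)$ and $f=O(u)$. By (6.1),
$$T^{-1}|N^\top|=|R_2^\top|D .$$
The third estimate in (9.2) therefore gives
$$T^{-1}b=O(\omega),\qquad T^{-1}f=O(u\omega). \tag{9.3}$$

**The solve.** By (6.3), both $S$ and $S^{-1}$ are $O(1)$, so Lemma 2.3 applies. Since $S^{-1}N^\top G=N^{-1}$, the first estimate in (9.2) yields
$$\hat p=N^{-1}v+O(u). \tag{9.4}$$
This is the first assertion of the proposition. It implies
$$x^\top A_2x=\hat p^\top S\hat p=v^\top Gv+O(u)=\pm1+O(u),$$
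and hence $\|x\|\gtrsim1$.

Now multiply the componentwise bound of Lemma 2.3 by $T^{-1}$. We have $T^{-1}|S||\hat p|=|A_2||x|$ and $u\|T^{-1}\|\lesssim1$. Together with (9.3), this gives
$$T^{-1}(S\hat p-b)=O(u\|x\|+u\omega). \tag{9.5}$$

**The residual.** From $A_2x=T^{-1}S\hat p$, $R_2x=D^{-1}N\hat p$, and $T^{-1}N^\top=R_2^\top D$, we obtain the identity
$$(A_2-\mu R_2^\top R_2)x=T^{-1}(S\hat p-b)+T^{-1}f+R_2^\top D\,(h-\mu D^{-2}v)+\mu R_2^\top D^{-1}(v-N\hat p).$$
The four terms are bounded by (9.5), (9.3), (9.2), and (9.4), respectively. Their sum is $O(u\|x\|+u|\mu|)$. Since $|\mu|\ge1$ and $\|x\|\gtrsim1$, it is $O(u|\mu|\|x\|)$. This proves Proposition 6.3. ∎

## 10. Conclusion

The symmetric definite and semidefinite generalized eigenvalue problems can be solved stably, for every input, with a fixed number of standard dense factorizations in working precision. The standard method is accurate enough to reveal a suitable singular vector basis. In that basis, diagonal scaling makes the problem well conditioned while keeping the backward error small and symmetric.

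Two questions remain. The first is practical: how small can $K$ be taken, and which steps can be skipped for typical pencils? Answering it will require a careful implementation and experiments. The second concerns the forward part of the error. We have not shown that the factor $I+E$ in (4.2) can be removed. Removing it would make every computed eigenvector accurate relative to its own 2-norm for the common nearby pencil.

## Appendix A

### A.1. Proof of Lemma 2.1

After a simultaneous permutation of rows and columns, we may assume $d_1\ge\dots\ge d_n$. For a symmetric matrix $M$, let $\operatorname{up}(M)$ be its strict upper triangle plus half its diagonal. Then
$$M=\operatorname{up}(M)+\operatorname{up}(M)^\top,\qquad \|\operatorname{up}(M)\|_F\le\|M\|_F/\sqrt2 .$$
For $k=1,2$, consider the map
$$\Phi_k(X)=J\operatorname{up}(G_k-J-X^\top JX)$$
on the set of upper triangular matrices with $\|X\|_F\le1/8$. It maps this set into itself because $(1/8+1/64)/\sqrt2<1/8$. Its Lipschitz constant is at most $1/(4\sqrt2)$. It therefore has a fixed point $X_k$, and the fixed point equation implies
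$$G_k=(I+X_k)^\top J(I+X_k).$$
Subtracting the two fixed point equations gives
$$\|X_1-X_2\|_F\le\frac1{\sqrt2}\Big(\|G_1-G_2\|_F+\frac14\|X_1-X_2\|_F\Big),$$
so that $\|X_1-X_2\|_F\le\|G_1-G_2\|_F$.

Put $X=(I+X_1)^{-1}(X_2-X_1)$. Then $(I+X_1)(I+X)=I+X_2$, which gives the required congruence. Moreover, $\|X\|_F\le\frac87\|G_1-G_2\|_F$. Finally, $X$ is upper triangular, and $|(D^{-1}XD)_{ij}|=|X_{ij}|\,d_j/d_i\le|X_{ij}|$ for $j\ge i$. ∎

### A.2. Proof of Lemma 2.2

Let $y=Dz$ and $r=DGDz-\nu z$, so that
$$Gy=\nu D^{-2}y+D^{-1}r .$$
Let $y_1$ consist of the entries of $y$ with $d_i^2\ge2|\nu|$, and let $y_2$ consist of the others. Then $\|y_2\|\le2\sqrt2\,|\nu|^{1/2}$. Taking norms in the rows that belong to $y_1$ gives
$$\|y_1\|\le\tfrac18(\|y_1\|+\|y_2\|)+\tfrac12\|y_1\|+(2|\nu|)^{-1/2}.$$
Since $|\nu|\ge1$, this implies $\|y_1\|\le3|\nu|^{1/2}$. Hence $\|y\|\le6|\nu|^{1/2}$. ∎

### A.3. Proof of Lemma 2.3

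By (K3), the first solution is $p_0=S^{-1}b+O(u)$. The computed residual is
$$\hat r=b-Sp_0+f_1,\qquad |f_1|\lesssim u(|S||p_0|+|b|),$$
and so $\hat r=O(u)$. The computed correction $q$ therefore satisfies $q=O(u)$ and $Sq=\hat r+O(u^2)$. The final result is
$$\hat p=p_0+q+f_2,\qquad |f_2|\lesssim u|\hat p| .$$
It follows that $\hat p=p_0+O(u)=S^{-1}b+O(u)$ and
$$S\hat p-b=f_1+Sf_2+O(u^2).$$
Replacing $|p_0|$ by $|\hat p|$ in the bound for $f_1$ changes it by $O(u^2)$, which proves the lemma. ∎
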